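\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newcommand{\df}{\mathrm{d}}
\newcommand{\X}{{\mathsf{X}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Ent}{\mathrm{Ent}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\title{Drift and contraction conditions can fail exponentially for Gibbs samplers with well-conditioned log-concave targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $P$ be the deterministic-scan Gibbs sampler for a strongly log-concave distribution on $\R^d$ with bounded condition number. This article asks whether a dimension-free convergence rate for $P$ can always be certified by drift and contraction in some Wasserstein distance. The answer is no. We construct targets for which the rate is bounded away from~1, yet every Markovian coupling keeps two independent stationary draws at distance of order $\sqrt d$ for $e^{cd}$ iterations. Every rate bound based on generalized drift and contraction is then at least $1-e^{-cd}$, whatever the cost and drift functions. The proof rests on a general result: expansion in one cost function rules out efficient contraction in all of them. The same obstruction is shown to occur in a random effects model with a Gaussian design.
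\end{abstract}

\section{Introduction}
\label{sec:intro}

Quantitative convergence bounds for Markov chains on general state spaces are most often obtained by coupling. The classical method, drift and minorization, breaks down in high dimension, even for a Gaussian autoregression \citep{qh21}. The usual remedy is to replace minorization by contraction in a Wasserstein distance \citep{hms11,but14,dm15}. This repairs the Gaussian example and has led to dimension-free bounds for practical algorithms \citep{hsv14,qh22b}. In the generalized form of \citet{qh22a}, the cost function and the drift function are arbitrary, and all parameters may vary over the state space. That form makes it possible to ask whether the method is robust to dimension in principle. If a Gibbs sampler for a well-behaved target converges at a dimension-free rate, must some choice of cost and drift function prove it, at least up to a polynomial factor?

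The standard class of well-behaved targets consists of the strongly log-concave distributions with bounded condition number, and there the evidence has been favorable. The Langevin diffusion contracts on the whole class. The Gibbs sampler contracts under Dobrushin-type conditions \citep{ww14,ccp26}. For Gaussian targets, it has Markovian couplings whose meeting time is within a logarithmic factor of the relaxation time \citep{cpz24}. For the whole class, \citet{alz24} proved dimension-free convergence, per sweep, of the random-scan sampler. Their proof uses entropy and does not supply a Markovian coupling.

We show that the answer is negative, by an exponential margin. There are targets in this class whose deterministic-scan Gibbs sampler converges at a dimension-free rate, while every Markovian coupling needs time $e^{cd}$. No drift and contraction argument can then give a rate better than $1-e^{-cd}$. The result also limits algorithms that simulate coupled chains, such as unbiased Markov chain Monte Carlo \citep{joa20,aj24}.

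The closest earlier result is that of \citet{kr01}. They found bipartite graphs on which the Jerrum--Sinclair chain on matchings mixes in polynomial time, although Markovian couplings take exponential time. Inefficiency of Markovian couplings is also studied by \citet{bk00} and, for kinetic Langevin dynamics, by \citet{bcs26}. Our construction is inspired by damage spreading, the growth of a small discrepancy between coupled copies, which is observed in simulations of spin glasses and hard spheres \citep{bck10,hk24}. What is new is that this can be forced on every coupling under strong convexity and smoothness.

The log-concave target is built for the purpose, and its condition number, though independent of~$d$, is very large. We do not settle the corresponding questions for random scans or for two-block samplers with jointly log-concave targets.

Section~\ref{sec:general} states the main theorem and a general lower bound based on an expansion condition. The general results are proved in Section~\ref{sec:proof}. Section~\ref{sec:example} applies them, first to a random effects model and then to the log-concave target, which proves the main theorem. Two technical lemmas are proved in Appendices~\ref{app:good} and~\ref{app:sweep}.

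\section{Drift, Contraction and Expansion}
\label{sec:general}

Let $(\X,\varrho)$ be a Polish metric space, and let $P$ be a Markov transition kernel (Mtk) on $\X$ with stationary distribution~$\varpi$. Write $\mathcal C(\mu,\nu)$ for the set of couplings of $\mu$ and $\nu$, $W_p$ for the $L_p$-Wasserstein distance induced by~$\varrho$, and $\KL$ for relative entropy. A \emph{cost function} is a lower semi-continuous $\psi:\X\times\X\to[0,\infty)$ that is positive off the diagonal. Put $W_\psi(\mu,\nu)=\inf_{\upsilon\in\mathcal C(\mu,\nu)}\upsilon\psi$. A \emph{coupling kernel} of $P$ is an Mtk $\tilde P$ on $\X\times\X$ with $\delta_{(x,y)}\tilde P\in\mathcal C(\delta_xP,\delta_yP)$ for all $x,y$. The Euclidean and $\ell_1$ norms are $|\cdot|$ and $\|\cdot\|_1$.

The generalized drift and contraction conditions of \citet{qh22a} are as follows.
\begin{enumerate}
\item[$(B1)$] There are $V:\X\to[0,\infty)$ and $a<\infty$ with $PV<\infty$ and $\psi(x,y)\le a[V(x)+V(y)+1]$.
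\item[$(B2)$] There is $\Gamma:\X\times\X\to[0,\infty)$ with $W_\psi(\delta_xP,\delta_yP)\le\Gamma(x,y)\psi(x,y)$.
\item[$(B3)$] For some $r\in(0,1)$,
\[
\rho_r:=\sup_{x,y}\Gamma(x,y)^r\left[\frac{PV(x)+PV(y)+1}{V(x)+V(y)+1}\right]^{1-r}<1 .
\]
\end{enumerate}
Under these conditions, the proof of their main theorem produces a coupling kernel with $\tilde P^n\psi(x,y)\le a[V(x)+V(y)+1]\rho_r^n$. Define the \emph{coupling rate} $\rho_c(P)$ as the infimum of those $\rho\in(0,1]$ for which some cost function and some coupling kernel satisfy
\[
\sup_{n\ge0}\rho^{-n}\tilde P^n\psi(x,y)<\infty\quad\text{for all }x,y\in\X .
\]
Thus $\rho_r\ge\rho_c(P)$ for every choice of $\psi$, $V$, $\Gamma$ and $r$. The same holds for any other bound that comes from a coupling kernel.

Let $\mathcal U(d,\kappa)$ be the set of 1-strongly convex functions $U:\R^d\to\R$ that have a $\kappa$-Lipschitz gradient and are minimized at~0. The Gibbs sampler for $\varpi\propto e^{-U}$ redraws coordinates $1,\dots,d$ in turn from their full conditionals. One iteration is one sweep. Here is the main result.

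\begin{theorem}\label{thm:main}
For each positive integer $m_0$, there exist an integer $K$ and constants $\kappa,C<\infty$ and $c\in(0,1)$ with the following property. For every sufficiently large multiple $d$ of $K$, there is $U\in\mathcal U(d,\kappa)$ whose Gibbs sampler $P$ satisfies (a)--(c).
\begin{enumerate}
\item[(a)] The norm of $P$ on centered functions in $L^2(\varpi)$ is at most $1-c$, and
\[
\|\delta_xP^n-\varpi\|_{\TV}+W_1(\delta_xP^n,\varpi)\le e^{C(d+|x|^2)}(1-c)^n,\quad x\in\R^d,\ n\ge1 .
\]
\item[(b)] $\rho_c(P^m)\ge1-e^{-cd}$ for $1\le m\le m_0$. Hence, whenever $P^m$ satisfies $(B1)$--$(B3)$, one has $\rho_r\ge1-e^{-cd}$.
\item[(c)] If $1\le m\le m_0$, and $(X_n,Y_n)$ starts from $\varpi\otimes\varpi$ and follows any coupling kernel of $P^m$, then
\[
\PP\big(|X_n-Y_n|\ge c\sqrt d\ \text{ for all } n\le e^{cd}\big)\ge1-e^{-cd}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
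By (a), the chain mixes in $O(d)$ sweeps from any point with $|x|^2\le d$. The couplings in (b) and (c) need not be built one coordinate at a time. They may couple $m$ complete sweeps jointly, by optimal transport for any cost.
\end{remark}

To exclude all cost functions at once, we look for a single function that every coupling expands. Consider the following conditions, in which $p\ge1$.
\begin{enumerate}
\item[$(E1)$] There is $\sigma\in(0,\infty)$ such that $W_p(\nu,\delta_xP)\le\sigma\sqrt{\KL(\nu\,|\,\delta_xP)}$ for all $x$ and all probability measures~$\nu$.
\item[$(E2)$] There are a relatively compact Borel set $G\subset\X$, numbers $R,\Delta>0$, and a function $D:\X\times\X\to[0,\infty)$ that vanishes on the diagonal and is 1-Lipschitz in each argument, such that the following holds. If $x,y\in G$ and $D(x,y)\ge R$, then
\[
\upsilon(D^p)\ge(R+\Delta)^p\quad\text{for all }\upsilon\in\mathcal C(\delta_xP,\delta_yP).
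\]
\end{enumerate}
Condition $(E1)$ says that one step of the chain is concentrated. We call $(E2)$ an expansion condition.

\begin{theorem}\label{thm:expansion}
Assume $(E1)$ and $(E2)$, and let $\varepsilon\ge\max\{e^{-\Delta^2/(4\sigma^2)},\varpi(G^c)\}$.
\begin{enumerate}
\item[(a)] Under any coupling kernel started from $\varpi\otimes\varpi$, and for any positive integer $T$,
\[
\PP\big(D(X_n,Y_n)<R\text{ for some }n\le T\big)\le(\varpi\otimes\varpi)(D<R)+3T\varepsilon .
\]
\item[(b)] Suppose that $(\varpi\otimes\varpi)(D\ge R)\ge1/2$, and that a positive integer $T\le1/(100\varepsilon)$ satisfies $\sup_{x\in G}\|\delta_xP^T-\varpi\|_{\TV}\le1/10$. Then $\rho_c(P)\ge1-1/T$.
\item[(c)] If $G=\X$ and $\{D\ge R\}$ is non-empty, then $\rho_c(P)\ge1-\varepsilon$.
\end{enumerate}
\end{theorem}

For log-concave targets and a bounded number of blocks, both $(E1)$ and fast convergence follow from known inequalities.

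\begin{proposition}\label{pro:block}
Let $U\in\mathcal U(d,\kappa)$, and let $P$ be the deterministic-scan Gibbs sampler for a partition of the coordinates into $K$ blocks. Then $P^m$ satisfies $(E1)$ with $p=2$ and $\sigma$ depending only on $(\kappa,K,m)$. Moreover, Theorem~\ref{thm:main}(a) holds with $c$ and $C$ depending only on $(\kappa,K)$.
\end{proposition}

The work in proving Theorem~\ref{thm:main} therefore lies in reconciling $(E2)$ with convexity.

\section{Proofs}
\label{sec:proof}

We use the following standard facts \citep{ov00,bgl14}. If $\mu$ has a $\lambda$-strongly convex potential, then
\begin{equation}\label{ine:lsi}
\frac\lambda2W_2(\nu,\mu)^2\le\KL(\nu\,|\,\mu)\le\frac1{2\lambda}\int\Big|\nabla\log\frac{\df\nu}{\df\mu}\Big|^2\df\nu ,
\end{equation}
and each 1-Lipschitz $F$ satisfies
\begin{equation}\label{ine:conc}
\mu(F\ge\mu F+t)\le e^{-\lambda t^2/2},\quad t\ge0 .
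\end{equation}
For general $\mu$, the inequality $W_1(\cdot,\mu)\le\sigma\sqrt{\KL(\cdot\,|\,\mu)}$ is equivalent to
\begin{equation}\label{ine:bg}
\mu\big(e^{s(F-\mu F)}\big)\le e^{\sigma^2s^2/4}\quad\text{for all 1-Lipschitz $F$ and all }s\in\R
\end{equation}
\citep{bg99}. The first lemma is a form of the concentration argument of \citet{mar96}.

\begin{lemma}\label{lem:marton}
Assume $(E1)$ and $(E2)$. If $x,y\in G$ and $D(x,y)\ge R$, then every $\upsilon\in\mathcal C(\delta_xP,\delta_yP)$ satisfies $\upsilon(D<R)\le e^{-\Delta^2/(4\sigma^2)}$.
\end{lemma}

\begin{proof}
Suppose $s=\upsilon(D<R)>0$, and let $(X',Y')$ have law $\upsilon$ conditioned on $\{D<R\}$. The laws of $X'$ and $Y'$ have densities at most $1/s$ with respect to $\delta_xP$ and $\delta_yP$. By $(E1)$ and gluing, there are $X\sim\delta_xP$ and $Y\sim\delta_yP$ on the same space such that $\varrho(X,X')$ and $\varrho(Y,Y')$ have $L^p$ norm at most $\sigma\sqrt{\log(1/s)}$. Since $D(X,Y)\le R+\varrho(X,X')+\varrho(Y,Y')$, condition $(E2)$ gives $\Delta\le2\sigma\sqrt{\log(1/s)}$.
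\end{proof}

The second lemma is the tensorization argument of \citet{dgw04}.

\begin{lemma}\label{lem:compose}
Say that $\mu$ has constant $\sigma$ if $W_2(\cdot,\mu)\le\sigma\sqrt{\KL(\cdot\,|\,\mu)}$. Suppose that $\mu$ has constant $\sigma_1$, that each $\delta_x\Pi$ has constant $\sigma_2$, and that $W_2(\delta_x\Pi,\delta_y\Pi)\le\Lambda\varrho(x,y)$. Then $\mu\Pi$ has constant $\Lambda\sigma_1+\sigma_2$.
\end{lemma}

\begin{proof}
Let $\nu$ have density $g$ with respect to $\mu\Pi$. Disintegrate $g(y)\mu(\df x)\Pi(x,\df y)$ as $\nu_1(\df x)\nu_x(\df y)$. The chain rule gives $\KL(\nu\,|\,\mu\Pi)=\KL(\nu_1\,|\,\mu)+\int\KL(\nu_x\,|\,\delta_x\Pi)\,\nu_1(\df x)$. By convexity of $W_2^2$, the distances $W_2(\nu,\nu_1\Pi)$ and $W_2(\nu_1\Pi,\mu\Pi)$ are at most $\sigma_2$ and $\Lambda\sigma_1$ times $\sqrt{\KL(\nu\,|\,\mu\Pi)}$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
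In (a), each chain is stationary, so one of them leaves $G$ before time $T$ with probability at most $2T\varepsilon$. Lemma~\ref{lem:marton} and a union bound give the claim.

For (b) and (c), let $\tilde P$ be a coupling kernel and $\psi$ a cost function. Suppose that a non-empty set $S\subset G^2\cap\{D\ge R\}$ satisfies $\tilde P^T((x,y),S)\ge s$ for all $(x,y)\in S$. The closure of $S$ is compact and misses the diagonal, so $\inf_S\psi>0$. On $S$ we have $\tilde P^{jT}\psi\ge s^j\inf_S\psi$ for all $j$. Hence no $\rho<s^{1/T}$ is admissible for $(\psi,\tilde P)$. Taking $S=\{D\ge R\}$ and $T=1$ proves (c).

For (b), let $G_1$ be the set of points from which the chain visits $G^c$ during times $0,\dots,T-1$ with probability at most $1/10$. Then $G_1\subset G$, and Markov's inequality gives $\varpi(G_1^c)\le10T\varepsilon\le1/10$. Hence $P^T(x,G_1^c)\le1/5$ for $x\in G_1$, and $S=G_1^2\cap\{D\ge R\}$ is non-empty. By Lemma~\ref{lem:marton}, for $(x,y)\in S$,
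\[
\tilde P^T((x,y),S)\ge1-\tfrac2{10}-T\varepsilon-\tfrac25>e^{-1}.
\]
Therefore $\rho_c(P)\ge e^{-1/T}\ge1-1/T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:block}]
Let $\Pi_j$ be the kernel that redraws block $j$. By~\eqref{ine:lsi}, each $\delta_x\Pi_j$ has constant $\sqrt2$, and $W_2(\delta_x\Pi_j,\delta_y\Pi_j)\le(1+\kappa)|x-y|$. Repeated use of Lemma~\ref{lem:compose} gives $(E1)$.

Theorem~3.1 of \citet{alz24} states that $\sum_j\KL(\mu_{-j}\,|\,\varpi_{-j})\le(K-1/\kappa)\KL(\mu\,|\,\varpi)$ for all $\mu$, where the subscript denotes the marginal without block $j$. Linearizing at $\mu=\varpi$ gives $\|f\|^2\le\kappa\sum_j\|f-\Pi_jf\|^2$ for centered $f\in L^2(\varpi)$. We pass to the deterministic scan by a standard argument for products of projections \citep[cf.][]{clm25}. Apply the projections to $f=f_0$ one at a time, obtaining $f_1,\dots,f_K=Pf$. Then
\[
\Sigma:=\|f\|^2-\|Pf\|^2=\sum_i\|f_i-f_{i-1}\|^2,\qquad\|f-f_i\|^2\le K\Sigma .
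\]
The range of each $\Pi_j$ contains some $f_i$. So $\|f\|^2\le\kappa K^2\Sigma$, and $\|Pf\|^2\le[1-1/(\kappa K^2)]\|f\|^2$.

The Lebesgue density of $\delta_xP$ is at most $(\kappa/2\pi)^{d/2}$, and that of $\varpi$ is at least $(2\pi)^{-d/2}e^{-\kappa|y|^2/2}$. Their ratio $g$ therefore satisfies $g(y)\le\kappa^{d/2}e^{\kappa|y|^2/2}$. Since $\varpi(|y|^2)\le d$, a draw $Y\sim\delta_xP$ has $\E|Y|\le\sqrt d+(1+\kappa)^K(|x|+\sqrt d)$. Together with $(E1)$ and~\eqref{ine:bg}, this gives
\[
\varpi(g^{1+s})=\E g(Y)^s\le e^{C(d+|x|^2)}
\]
for some $s\in(0,1)$ and $C$ depending only on $(\kappa,K)$. By Riesz--Thorin interpolation between $L^1$ and $L^2$, the operator $(P^*)^n-\varpi$ has norm at most $2(1-c)^n$ on $L^{1+s}(\varpi)$. Both distances in Theorem~\ref{thm:main}(a) are bounded by $\int(1+|y|)\,|(P^*)^{n-1}g-1|\,\df\varpi$, and H\"older's inequality finishes the proof.
\end{proof}

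\section{Examples}
\label{sec:example}

Notation introduced in each of the two subsections is local to it.

\subsection{Gibbs chain for a random effects model}

Fix $b\in(0,1)$, and consider the model
\[
y=Z\theta+e,\qquad e\sim\mathrm N(0,I_q),\qquad\theta\,|\,\zeta\sim\mathrm N(b\zeta,I_q),
\]
where $\zeta$ is uniform on $\X=\{-1,1\}^q$. The random effects thus follow a two-component normal mixture. Put $A=(I_q+Z^TZ)^{-1}$. The Gibbs sampler draws $\theta\sim\mathrm N(\mu,A)$ with $\mu=A(b\zeta+Z^Ty)$, and then draws independent labels with means $\tanh(b\theta_i)$. Let $P$ be the Mtk of the label chain, and let $\varrho$ be the Hamming distance.

\begin{proposition}\label{pro:re}
Let $Z$ be $q\times q$ with iid $\mathrm N(0,1/q)$ entries, and fix $M<\infty$. There are $c,C>0$ such that, with probability tending to~1 as $q\to\infty$, for all $y$ with $|y|^2\le Mq$,
\[
\max_\zeta\|\delta_\zeta P^n-\varpi\|_{\TV}\le C\sqrt q\,b^n\ \text{ for all }n,\qquad\text{while}\qquad\rho_c(P)\ge1-e^{-cq}.
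\]
\end{proposition}

\begin{proof}
The first bound uses the two-scale argument of \citet{bb19}. The posterior of $\theta$ is $(1-b^2)$-strongly log-concave. Let $g$ be a density with respect to $\varpi$, and put $\bar g(\theta)=\E[g\,|\,\theta]$. Then $\nabla\bar g=b\,\mathrm{Cov}(g,\zeta\,|\,\theta)$. Hoeffding's lemma and the entropy inequality give $|\nabla\bar g|^2/\bar g\le2b^2\Ent(g\,|\,\theta)$. By~\eqref{ine:lsi},
\[
\Ent\,\bar g\le\frac{b^2}{1-b^2}(\Ent\,g-\Ent\,\bar g),
\]
so each iteration multiplies relative entropy by at most $b^2$. Also, $\varpi(\zeta)\propto\exp(\mu^TA^{-1}\mu/2)$, and the exponent lies in $[0,(1+M)q]$. Hence $\KL(\delta_\zeta\,|\,\varpi)\le Cq$, and Pinsker's inequality applies.

Next, let $F$ be 1-Lipschitz on $\X$. Given $\theta$, it is sub-Gaussian with variance proxy $q/4$, and $\E[F\,|\,\theta]$ is $(\sqrt q/2)$-Lipschitz in $\theta$. Since $A\le I_q$, \eqref{ine:bg} gives $(E1)$ with $p=1$ and $\sigma=\sqrt q$.

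We claim that, for some $c_0>0$ and with probability tending to~1,
\begin{equation}\label{ine:spread}
\|A\delta\|_1\ge2c_0\sqrt q\,|\delta|\quad\text{for all }\delta\in\{-1,0,1\}^q .
\end{equation}
Condition on the spectrum of $A$. By standard results on Wishart matrices, we may assume that it lies in $[1/10,1]$ and has empirical variance at least $c$. The eigenvectors are Haar distributed. For a fixed unit vector $u$, we can therefore write $Au=\alpha u+\beta w$, where $w$ is uniform on the unit sphere of $u^\perp$, $\alpha=u^TAu$, and $\beta^2=u^TA^2u-\alpha^2$. Concentration on the sphere gives $\beta\|w\|_1\ge c\sqrt q$ with probability at least $1-e^{-cq}$. Take a union bound over $u=\delta/|\delta|$ with $0<|\delta|^2\le sq$, for a small constant $s$. For these vectors $\|\alpha u\|_1\le\sqrt{sq}$, so~\eqref{ine:spread} holds. If $|\delta|^2>sq$, then $\|A\delta\|_1\ge\delta^TA\delta\ge\sqrt{sq}\,|\delta|/10$. This proves the claim.

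Now take two states $\zeta,\tilde\zeta$, and put $\delta=(\zeta-\tilde\zeta)/2$, so that $\mu-\tilde\mu=2bA\delta$. Since $|\mu|,|\tilde\mu|\le C\sqrt q$, there is a constant $T_0$ such that $|\mu_i|,|\tilde\mu_i|\le T_0$ for all but $c_0^2q$ indices. The exceptional indices contribute at most $c_0\sqrt q\,|\delta|$ to $\|A\delta\|_1$. The mean of the new $i$th label is a function of $\mu_i$ whose derivative is at least $c$ on $[-T_0,T_0]$. Comparing these means gives
\[
W_1(\delta_\zeta P,\delta_{\tilde\zeta}P)\ge c_1\sqrt{q\,\varrho(\zeta,\tilde\zeta)}
\]
for some $c_1\in(0,1)$. Thus $(E2)$ holds with $G=\X$, $D=\varrho$ and $R=\Delta=c_1^2q/4$. Apply Theorem~\ref{thm:expansion}(c).
\end{proof}

The square root in the last display comes from the discreteness of the labels, and we make no claim about the $\theta$-chain. The samplers of Proposition~\ref{pro:block} are Lipschitz in $W_2$, so Theorem~\ref{thm:main} needs a different mechanism.

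\subsection{Gibbs chain for a log-concave target}

Two random steps with standard deviations $s$ and $\tilde s$ differ by at least $(s-\tilde s)^2$ in mean square, however they are coupled. We turn this into a feedback loop between slowly moving \emph{inputs} and \emph{outputs}. The outputs set the step sizes of the inputs. An input that touches a steep wall changes the step size of $q$ outputs at once, at a cost in convexity that does not depend on~$q$. For large $q$, the loop amplifies discrepancies faster than convexity removes them.

\subsubsection*{The target}

The parameters are a small $a\in(0,1]$, a large integer $q$, a small $h\in(0,1]$ and a large integer $N$, chosen in this order. The letters $c$ and $C$ denote positive absolute constants. The symbol $C_q$ denotes a constant that may depend on $(a,q,m_0)$, but not on $(h,N)$. Let $k$ be a prime in $[q^2,2q^2]$, and put
\[
L=q^{1/4},\qquad\eta=k^{-12},\qquad I=k^2N,\qquad J=8kqN\le8I/q .
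\]
Define
\[
\gamma_\pm(u)=\eta^{-2}(\pm u-1)_+^2,\qquad\gamma=\gamma_++\gamma_-,\qquad Q(u)=au^2/2+\gamma(u).
\]

There are $N$ \emph{cells}. Each contains $k^2$ inputs $u_i$, indexed by the plane $\mathbb Z_k^2$. A \emph{group} $\ell$ consists of a cell, a line of slope $0$, $1$, $2$ or $3$ in its plane, and a sign. Each cell thus has $8k$ groups. Group $\ell$ owns $q$ outputs $x_\ell=(x_{\ell,1},\dots,x_{\ell,q})$. Using its line and its sign, set
\[
g_\ell(u)=\frac1L\sum_{i\in\ell}\gamma_\pm(u_i).
\]
Altogether, $u\in\R^I$ and $x\in\R^J$. Since $J\le I/2$, the theorem of \citet{kas77} provides an $I\times J$ matrix $E$ and an absolute $c_0>0$ with
\begin{equation}\label{ine:kashin}
|Ex|=|x|/2,\qquad\|Ex\|_1\ge c_0\sqrt I\,|x|\quad\text{for all }x\in\R^J .
\end{equation}
Write $\lambda_i=(Ex)_i$.

Two families of laws on $\R$ determine the step sizes. First, fix a smooth probability density $e^{-\Theta}$ with $1\le\Theta''\le2$, mean zero and non-zero third moment. A small perturbation of a normal density will do. Let $A(\lambda)=\log\int e^{\lambda s-\Theta(s)}\df s$, and let $\pi_\lambda$ have density $e^{\lambda s-\Theta(s)-A(\lambda)}$. Its variance $v(\lambda)=A''(\lambda)$ lies in $[1/2,1]$. The derivative $v'$ is a third central moment, so it is bounded, and $v'(0)\neq0$. Hence, for some $\lambda_0>0$,
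\begin{equation}\label{ine:v}
|v(\lambda)-v(\tilde\lambda)|\ge c|\lambda-\tilde\lambda|\quad\text{if }|\lambda|,|\tilde\lambda|\le\lambda_0 .
\end{equation}
Second, fix a smooth non-decreasing $\chi$ with $\chi(g)=g$ on $[0,1]$ that is constant on $[2,\infty)$. For a small absolute $\beta>0$ and $g\ge0$, put
\[
\Xi(t,g)=-\log\big[1+\beta\chi(g)(\cos t-e^{-1/2})\big].
\]
Then $(2\pi)^{-1/2}e^{-t^2/2-\Xi(t,g)}$ is the density of a centered law $\nu_g$, whose variance is $w(g)=1-\beta e^{-1/2}\chi(g)\in[1/2,1]$.

The potential is
\begin{equation}\label{eq:U}
U=\sum_i\big[Q(u_i)+\Theta(s_i)\big]+\frac{|x|^2}2-\langle s,Ex\rangle+\sum_\ell\Big[\frac{t_\ell^2}2+\Xi\big(t_\ell,g_\ell(u)\big)\Big].
\end{equation}
We regard it as a function of $z=(y,y',u,x)$, where
\[
s_i=y_i+\frac{u_i}h,\qquad t_\ell=y'_\ell+\frac1h\sum_{j=1}^qx_{\ell,j}.
\]
Each cell has $K=2k^2+8k(q+1)$ coordinates, and $d=KN$. Order the $K$ positions within a cell so that $y$ comes first, then $y'$, then $u$, then $x$, with $x_{\ell,j-1}$ before $x_{\ell,j}$. A sweep updates the first position in every cell, then the second, and so on. The only term of~\eqref{eq:U} that links different cells is $\langle s,Ex\rangle$, and it never links two coordinates in the same position. Such coordinates are therefore conditionally independent given the rest. So the coordinatewise sampler $P$ is also a $K$-block sampler.

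\begin{lemma}\label{lem:convex}
For a sufficiently small absolute $\beta$, the function $U$ is strongly convex and has a Lipschitz gradient, with constants that do not depend on $N$.
\end{lemma}

\begin{proof}
The map $z\mapsto(s,t,u,x)$ applies the same invertible linear map in each cell, so we may work in the latter variables. The gradient is locally Lipschitz, so it suffices to bound the Hessian almost everywhere. The $(s,x)$ block lies between $1/2$ and $3$.

Let dots denote derivatives along a straight line. Since $(\gamma_\pm')^2=2\gamma_\pm\gamma_\pm''$, the Cauchy--Schwarz inequality gives $\dot g_\ell^2\le2g_\ell\ddot g_\ell$. The first and second partial derivatives of $\Xi$ are at most $C\beta$ in absolute value, and those involving $g$ vanish for $g\ge2$. Hence the second derivative of $\Xi(t_\ell,g_\ell)$ is at most $C\beta(\dot t_\ell^2+\ddot g_\ell)$ in absolute value. Moreover, $\sum_\ell\ddot g_\ell=(4/L)\sum_i\gamma''(u_i)\dot u_i^2$. For small $\beta$, the $(t,u)$ block therefore lies between $1/2$ and $3/2$ times the form $|\dot t|^2+\sum_iQ''(u_i)\dot u_i^2$. Finally, $a\le Q''\le a+2/\eta^2$.
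\end{proof}

After a translation and a dilation, which commute with Gibbs sampling, $U$ belongs to $\mathcal U(d,\kappa)$. Neither $\kappa$ nor the dilation depends on $N$. We keep the present coordinates, and write $z_*$ for the minimizer.

\subsubsection*{Typical states and the motion of one chain}

Integrate $s$ and $t$ out of~\eqref{eq:U}. Under $\varpi$, the $u_i$ are iid with density proportional to $e^{-Q}$, and $x$ has density proportional to $e^{-\Phi}$, where $\Phi(x)=|x|^2/2-\sum_iA(\lambda_i)$. The Hessian of $\Phi$ lies between $3/4$ and $1$. Put $F=\nabla\Phi$, and note that $F(0)=0$.

Call a cell $b$ \emph{regular} if at most two of its inputs have $\gamma(u_i)>0$ and $\sum_{i\in b}\gamma(u_i)\le L$. Let $Y_b=0$ for a regular cell, and $Y_b=k^2+\sum_{i\in b}\gamma(u_i)$ otherwise. Let $\bar x$ be the mean of $x$ under $\varpi$. For a constant $C'$, let $G$ be the set of states such that
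\begin{equation}\label{eq:G1}
\sum_bY_b\le\frac{\eta^2I}q,\qquad|x|^2\le4J,\qquad\sum_\ell\big(|F_\ell(x)|-2\sqrt q\big)_+^2\le\frac{\eta^2I}q,
\end{equation}
\begin{equation}\label{eq:G2}
\mathrm{dist}\big(x-\bar x,\,[-h^{-1/2},h^{-1/2}]^J\big)^2\le hN,\qquad|z-z_*|^2\le C'N .
\end{equation}
The next two lemmas are proved in Appendices~\ref{app:good} and~\ref{app:sweep}.

\begin{lemma}\label{lem:good}
If $q$ is large, and $h$ is small depending on $q$, then there are $c',C'>0$ independent of $N$ such that $\varpi(G^c)\le e^{-c'N}$ for all large $N$.
\end{lemma}

Write $\zeta=(u,x)$, $v_i=v(\lambda_i)$ and $w_\ell=w(g_\ell(u))$. With $F_{\ell,0}=0$, define a vector $\mu=\mu(\zeta)$ by
\[
\mu_i=-v_iQ'(u_i),\qquad\mu_{\ell,j}=-w_\ell(F_{\ell,j}-F_{\ell,j-1}).
\]

\begin{lemma}\label{lem:sweep}
Let $\zeta'$ be the value of $\zeta$ after $m\le m_0$ sweeps. One can write $\zeta'-\zeta=hM+S$, where the coordinates of $M$ are centered and have fourth moments at most $C_q$,
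\[
\E M_i^2=2mv_i,\qquad\E M_{\ell,j}^2=2mw_\ell,
\]
\[
\E|S|^2\le C_qh^4(N+|\zeta|^2),\qquad\|\E S-mh^2\mu\|_1\le C_qh^3(N+|\zeta|^2).
\]
\end{lemma}

\subsubsection*{A function that every coupling expands}

Let $\varphi(\xi)=\eta\sqrt{\eta^2+\xi^2}-\eta^2$. This function satisfies
\begin{equation}\label{ine:phi}
0\le\varphi''\le1,\qquad|\varphi'|\le\min\{|\xi|,\eta\},\qquad\xi\varphi'\ge\max\{\varphi,(\varphi')^2\},\qquad(\varphi')^2\le2\varphi .
\end{equation}
For $|\xi|\le\eta$, we also have $\varphi''\ge1/3$ and $\xi^2\le2\xi\varphi'$. For $|\xi|>\eta$, we have $\varphi\ge\eta^2/3$.

Write $\mathcal Lf=f''-Q'f'$. Define an odd function $f$ by
\[
f'(u)=e^{Q(u)}\Big(1+a\int_0^use^{-Q(s)}\df s\Big),\quad0\le u\le1+\eta .
\]
Beyond this interval, let $f''$ decrease linearly to zero on $[1+\eta,1+2\eta]$ and vanish afterwards. Then $1\le f'\le C$, $|f''|\le C/\eta$, and $f''$ is Lipschitz. On $[-1,1]$, we have $|f''|\le Ca$. The function
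\[
B(u)=au-\mathcal Lf(u)
\]
vanishes for $|u|\le1+\eta$ and is $(C/\eta^2)$-Lipschitz.

Consider two states $z$ and $\tilde z$, and mark quantities computed from the second with a tilde. For an absolute $\alpha\in(0,1]$ to be chosen, put
\[
\xi_i=f(u_i)-f(\tilde u_i),\qquad\Psi(z,\tilde z)=\sum_i\varphi(\xi_i)+\alpha|x-\tilde x|^2 .
\]
By~\eqref{ine:phi}, $\sqrt\Psi$ is $C$-Lipschitz in each of $\zeta$ and $\tilde\zeta$. The growth of $\Psi$ is governed by
\begin{align*}
\mathcal D_i&=\varphi'(\xi_i)\big[v_i\mathcal Lf(u_i)-\tilde v_i\mathcal Lf(\tilde u_i)\big]+\varphi''(\xi_i)\big[\sqrt{v_i}f'(u_i)-\sqrt{\tilde v_i}f'(\tilde u_i)\big]^2,\\
\mathcal D_{\rm out}&=2\sum_\ell\langle x_\ell-\tilde x_\ell,\mu_\ell-\tilde\mu_\ell\rangle+2q\sum_\ell\big(\sqrt{w_\ell}-\sqrt{\tilde w_\ell}\big)^2 .
\end{align*}
Put $\mathcal D=\sum_i\mathcal D_i+\alpha\mathcal D_{\rm out}$.

\begin{lemma}\label{lem:taylor}
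If $z,\tilde z\in G$ and $m\le m_0$, then every $\upsilon\in\mathcal C(\delta_zP^m,\delta_{\tilde z}P^m)$ satisfies
\[
\upsilon\Psi\ge\Psi(z,\tilde z)+mh^2\mathcal D-C_qh^{5/2}N .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:G1}, $|\zeta|^2,|\tilde\zeta|^2\le C_qN$. By gluing, we can realize $\upsilon$ on a space that carries $(M,S)$ and $(\tilde M,\tilde S)$ from Lemma~\ref{lem:sweep}.

The function $H(u,\tilde u)=\varphi(f(u)-f(\tilde u))$ has bounded first and second derivatives, and the latter are Lipschitz. Its second-order Taylor remainder for an increment $e$ is thus at most $C_q\min\{|e|^2,|e|^3\}$. By Lemma~\ref{lem:sweep}, up to errors whose absolute values sum over $i$ to at most $C_qh^3N$, the expected increment of $H(u_i,\tilde u_i)$ is
\[
mh^2\big(H_1\mu_i+H_2\tilde\mu_i+H_{11}v_i+H_{22}\tilde v_i\big)+h^2H_{12}\,\E M_i\tilde M_i .
\]
Only the last term depends on the coupling. We have $H_{12}=-\varphi''(\xi_i)f'(u_i)f'(\tilde u_i)\le0$ and $\E M_i\tilde M_i\le2m\sqrt{v_i\tilde v_i}$. The display is therefore at least $mh^2\mathcal D_i$.

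For the outputs, expand the square. The quadratic term has expectation at least
\[
h^2\sum_{\ell,j}\E(M_{\ell,j}-\tilde M_{\ell,j})^2-C_qh^3N\ge2mh^2q\sum_\ell\big(\sqrt{w_\ell}-\sqrt{\tilde w_\ell}\big)^2-C_qh^3N .
\]
In the linear term, replace $\E S$ by $mh^2\mu$, and likewise for the second chain. The error vector has $\ell_1$ norm at most $C_qh^3N$ and Euclidean norm at most $C_qh^2\sqrt N$. By~\eqref{eq:G2}, $x-\tilde x$ is the sum of a vector with entries bounded by $2h^{-1/2}$ and a vector of norm at most $2\sqrt{hN}$. The replacement therefore costs at most $C_qh^{5/2}N$.
\end{proof}

The next lemma is the core of the argument. Put $\Psi_0=c_0^2\eta^2I/12$.

\begin{lemma}\label{lem:loop}
There are absolute choices of $a$, $\alpha$ and $c_2>0$ such that the following holds for all large $q$. If $z,\tilde z$ satisfy~\eqref{eq:G1} and $\Psi_0\le\Psi(z,\tilde z)\le2\Psi_0$, then $\mathcal D\ge c_2\Psi_0$.
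\end{lemma}

\begin{proof}
Let $\mathcal R$ be the set of inputs whose cell is regular for both states, and put
\[
r_i^2=[\gamma_+(u_i)-\gamma_+(\tilde u_i)]^2+[\gamma_-(u_i)-\gamma_-(\tilde u_i)]^2,\qquad r_i\ge0 .
\]

\emph{Step 1: the loss at the walls.} Dropping the index $i$, we claim that
\begin{equation}\label{ine:wall}
|\varphi'(\xi)|\,|B(u)-B(\tilde u)|\le Cr^2,\qquad|\varphi'(\xi)|\,|B(\tilde u)|\le Cr .
\end{equation}
Let $\tau=(\max\{|u|,|\tilde u|\}-1)_+/\eta$. If $\tau\le1$, both values of $B$ vanish. Otherwise, put $\varsigma=\min\{|u-\tilde u|/\eta,\tau\}$. For one of the signs, the two values of $\gamma_\pm$ are $\tau^2$ and $(\tau-\varsigma)^2$, so $r\ge\tau\varsigma\ge\varsigma$. On the other hand, $|\varphi'(\xi)|\le C\eta\varsigma$, $|B(u)|+|B(\tilde u)|\le C\tau/\eta$, and $|B(u)-B(\tilde u)|\le C\varsigma/\eta$. This proves~\eqref{ine:wall}.

The first term of $\mathcal D_i$ equals
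\[
\varphi'(\xi)\big[av(u-\tilde u)+a(v-\tilde v)\tilde u-v(B(u)-B(\tilde u))-(v-\tilde v)B(\tilde u)\big].
\]
Let $i\in\mathcal R$, so that $|\tilde u|\le2$. The numbers $u-\tilde u$ and $\xi$ have the same sign and comparable size. By~\eqref{ine:phi}, \eqref{ine:wall} and Young's inequality, the first term is at least
\begin{equation}\label{ine:first}
ca\,\xi_i\varphi'(\xi_i)-Ca(v_i-\tilde v_i)^2-\frac Ca\,r_i^2 .
\end{equation}

\emph{Step 2: irregular cells.} We have $|\varphi'|\le\eta$ and $|\mathcal Lf|\le C(1+\gamma)/\eta$. So, for every $i$, both $\varphi(\xi_i)$ and the absolute value of the first term of $\mathcal D_i$ are at most $C[1+\gamma(u_i)+\gamma(\tilde u_i)]$. Since $L\le k^2$,
\begin{equation}\label{ine:irregular}
\sum_{i\notin\mathcal R}[1+\gamma(u_i)+\gamma(\tilde u_i)]\le2\sum_b(Y_b+\tilde Y_b)\le\frac{4\eta^2I}q .
\end{equation}

\emph{Step 3: outputs drive inputs.} The second term of $\mathcal D_i$ is never negative. Let $\mathcal I$ be the set of $i\in\mathcal R$ with $|u_i|,|\tilde u_i|\le1$, $|\xi_i|\le\eta$ and $|\lambda_i|,|\tilde\lambda_i|\le\lambda_0$. For $i\in\mathcal I$, we have $|f'(u_i)-f'(\tilde u_i)|\le Ca|\xi_i|$, so the second term is at least
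\begin{equation}\label{ine:second}
c(v_i-\tilde v_i)^2-Ca^2\xi_i\varphi'(\xi_i).
\end{equation}
For large $q$, the number of inputs outside $\mathcal I$ is at most
\[
\frac{4\eta^2I}q+4N+\frac{6\Psi_0}{\eta^2}+\frac{2J}{\lambda_0^2}\le\Big(\frac{c_0^2}2+\frac Cq\Big)I\le c_0^2I .
\]
By~\eqref{ine:kashin}, these inputs carry at most half of $\|\lambda-\tilde\lambda\|_1$. The Cauchy--Schwarz inequality and~\eqref{ine:v} then give
\[
\sum_{i\in\mathcal I}(v_i-\tilde v_i)^2\ge c|x-\tilde x|^2,\qquad\text{whereas}\qquad\sum_i(v_i-\tilde v_i)^2\le C|x-\tilde x|^2 .
\]
Combining~\eqref{ine:first}--\eqref{ine:second},
\[
\sum_i\mathcal D_i\ge(ca-Ca^2)\sum_{i\in\mathcal R}\xi_i\varphi'(\xi_i)+(c-Ca)|x-\tilde x|^2-\frac Ca\sum_{i\in\mathcal R}r_i^2-\frac{C\eta^2I}q .
\]
Fix $a$ so small that the first two coefficients are positive. By~\eqref{ine:phi} and Step~2, there is an absolute $c_1\in(0,1]$ with
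\begin{equation}\label{ine:in}
\sum_i\mathcal D_i\ge c_1\Big(\sum_i\varphi(\xi_i)+|x-\tilde x|^2\Big)-C\sum_{i\in\mathcal R}r_i^2-\frac{C\eta^2I}q .
\end{equation}

\emph{Step 4: inputs drive outputs.} Let $e_\ell=(|F_\ell(x)|-2\sqrt q)_+$. Since $F$ is 1-Lipschitz and $w\in[1/2,1]$,
\begin{align*}
\mathcal D_{\rm out}&\ge\frac q2\sum_\ell(w_\ell-\tilde w_\ell)^2-4|x-\tilde x|^2-4\sum_\ell|x_\ell-\tilde x_\ell|\,|w_\ell-\tilde w_\ell|\,(2\sqrt q+e_\ell)\\
&\ge\frac q4\sum_\ell(w_\ell-\tilde w_\ell)^2-69|x-\tilde x|^2-\frac{\eta^2I}q .
\end{align*}
Fix a sign and a cell that is regular for both states. At most four of its numbers $\delta_i=\gamma_\pm(u_i)-\gamma_\pm(\tilde u_i)$ are non-zero. Each point of the plane lies on four of our lines, and two points share at most one. Hence
\[
\sum_{\text{lines}}\Big(\sum_{i\in\text{line}}\delta_i\Big)^2\ge4\sum_i\delta_i^2-\sum_{i\ne j}|\delta_i\delta_j|\ge\sum_i\delta_i^2 .
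\]
In such a cell, $g_\ell$ and $\tilde g_\ell$ lie in $[0,1]$, where $w$ is affine with slope $-\beta e^{-1/2}$. As $q/L^2=\sqrt q$, we obtain
\begin{equation}\label{ine:out}
\mathcal D_{\rm out}\ge c\sqrt q\sum_{i\in\mathcal R}r_i^2-69|x-\tilde x|^2-\frac{\eta^2I}q .
\end{equation}

\emph{Step 5: closing the loop.} Take $\alpha=c_1/138$, and add $\alpha$ times~\eqref{ine:out} to~\eqref{ine:in}. For large $q$, the coefficient of $\sum_{i\in\mathcal R}r_i^2$ is positive, and
\[
\mathcal D\ge\frac{c_1}2\Psi-\frac{C\eta^2I}q\ge\frac{c_1}4\Psi_0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $a$, $\alpha$ and $q$ so that Lemmas~\ref{lem:good} and~\ref{lem:loop} apply and $\Psi_0/\alpha\le J/10$. Let $z,\tilde z\in G$, $1\le m\le m_0$ and $\upsilon\in\mathcal C(\delta_zP^m,\delta_{\tilde z}P^m)$. If $\Psi_0\le\Psi(z,\tilde z)\le2\Psi_0$, then Lemmas~\ref{lem:taylor} and~\ref{lem:loop} give
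\[
\upsilon\Psi\ge(1+c_2h^2)\Psi_0-C_qh^{5/2}N .
\]
If $\Psi(z,\tilde z)>2\Psi_0$, then Lemma~\ref{lem:sweep} and the Lipschitz property of $\sqrt\Psi$ give
\[
\sqrt{\upsilon\Psi}\ge\sqrt{2\Psi_0}-C_qh\sqrt N .
\]
Now $\Psi_0$ is a fixed multiple of $N$. So we can fix $h$, independent of $N$ and small enough for Lemma~\ref{lem:good}, such that $\upsilon\Psi\ge(1+c_2h^2/2)\Psi_0$ in both cases. Thus $P^m$ satisfies $(E2)$ with $p=2$, $D=\sqrt\Psi/C$ and $R=\sqrt{\Psi_0}/C$, and both $R$ and $\Delta$ are fixed multiples of $\sqrt N$.

Lemma~\ref{lem:convex} and Proposition~\ref{pro:block} give part (a), as well as $(E1)$ with $\sigma$ independent of $N$. By Lemma~\ref{lem:good}, we may take $\varepsilon=e^{-c''N}$ in Theorem~\ref{thm:expansion}, for some $c''>0$. The stationary density of $x$ is at most $(2\pi)^{-J/2}$. Bounding the volume of a ball therefore gives
\[
(\varpi\otimes\varpi)(D<R)\le(\varpi\otimes\varpi)\big(|x-\tilde x|^2\le J/10\big)\le(e/10)^{J/2}.
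\]
Since $|z-\tilde z|\ge D(z,\tilde z)$, part (c) follows from Theorem~\ref{thm:expansion}(a). Finally, let $T=\lfloor1/(100\varepsilon)\rfloor$. By part (a) and~\eqref{eq:G2}, $\sup_{z\in G}\|\delta_zP^{mT}-\varpi\|_{\TV}\le1/10$ for large $N$. Theorem~\ref{thm:expansion}(b) gives part (b).
\end{proof}

\vspace{1cm}
\noindent{\bf\Large Appendix}
\appendix

\section{Proof of Lemma~\ref{lem:good}}
\label{app:good}

Since $\int e^{-Q}\ge1$, we have $\PP(\gamma(u_i)>0)\le2\eta$ and $\E e^{\gamma(u_i)/2}\le C$ under $\varpi$. An irregular cell has three inputs with $\gamma>0$, or one with $\gamma>L/2$. For large $q$, its probability is at most
\[
(2k^2\eta)^3+Ck^2e^{-L/4}\le Ck^6\eta^3 .
\]
H\"older's inequality gives $\E Y_b\le Ck^2(k^6\eta^3)^{5/6}=Ck\eta^2$, which is less than $k^2\eta^2/(2q)$ for large $q$. The $Y_b$ are iid with a finite exponential moment. By Cram\'er's bound, the first condition in~\eqref{eq:G1} fails with probability exponentially small in $N$.

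Each of the other four conditions bounds the square of a 1-Lipschitz function of $x$ or $z$ by a multiple of $N$. By~\eqref{ine:conc}, it is enough to show that the mean of that square is at most half of the bound.
\begin{itemize}
\item Strong log-concavity gives $\E|x|^2\le4J/3$, and also $\E|z-z_*|^2\le C'N/2$ for a suitable $C'$.
\item Integration by parts gives $\E|F_\ell|^2\le q$. By~\eqref{ine:conc}, $\E(|F_\ell|-2\sqrt q)_+^2\le Ce^{-cq}$. The sum over the $8kN$ groups is at most $\eta^2I/(2q)$ for large $q$.
\item By~\eqref{ine:conc}, applied to each coordinate, the squared distance in~\eqref{eq:G2} has mean at most $CJe^{-c/h}$. This is at most $hN/2$ for small $h$.
\end{itemize}
This proves the lemma.\qed

\section{Proof of Lemma~\ref{lem:sweep}}
\label{app:sweep}

Put $\mathcal N=N+|\zeta|^2$. Implied constants in this appendix are of type $C_q$.

\emph{One update.} Let $\nu$ be a law on $\R$ with a $\frac12$-strongly convex potential, mean $\bar s$ and variance $\bar v$. Let $\Upsilon$ be convex with a $C_q$-Lipschitz derivative, and put $\omega=\Upsilon'(0)$. Given $s^0\in\R$, generate $s$ from the law proportional to $e^{-\Upsilon(h(s-s^0))}\nu(\df s)$, and $\hat s$ from $\nu$, by applying both quantile functions to one uniform variable. Then
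\begin{align}
\big(\E|s-\hat s|^2\big)^{1/2}&=O\big(h|\omega|+h^2(1+|s^0-\bar s|)\big),\label{ine:u1}\\
\E s&=\bar s-h\bar v\omega+O\big(h^2(1+\omega^2+|s^0-\bar s|)\big).\label{ine:u2}
\end{align}
To see this, let $\nu'(\df s)\propto e^{-h\omega s}\nu(\df s)$. By~\eqref{ine:lsi}, $W_2(\nu,\nu')\le2h|\omega|$. The potentials of $\nu'$ and of the law of $s$ have derivatives that differ by $O(h^2|s-s^0|)$. By~\eqref{ine:lsi} again, these two laws are within $O(h^2(1+|s^0-\bar s|+h|\omega|))$ in $W_2$. The quantile coupling is optimal, which gives~\eqref{ine:u1}. All exponential tilts of $\nu$ have uniformly bounded third central moments, so $\nu'$ has mean $\bar s-h\bar v\omega+O(h^2\omega^2)$. This gives~\eqref{ine:u2}.

We also note that $u\mapsto\chi(g_\ell(u))$ and $u\mapsto\Xi(t,g_\ell(u))$ have bounded and Lipschitz gradients, uniformly in $t$. The reason is that $\nabla g_\ell$ is bounded where $g_\ell\le2$. Moreover, \eqref{ine:lsi} gives
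\begin{equation}\label{ine:u3}
W_2(\pi_\lambda,\pi_{\lambda'})\le|\lambda-\lambda'|,\qquad W_2(\nu_g,\nu_{g'})\le C|\chi(g)-\chi(g')| .
\end{equation}

\emph{The inputs in one sweep.} The updates of $y$ and $y'$ produce independent values $s_i^0\sim\pi_{\lambda_i}$ and $t_\ell^0\sim\nu_{g_\ell(u)}$. The update of $u_i$ replaces $s_i^0$ by a new value $s_i^1$, and sets $u_i'=u_i+h(s_i^1-s_i^0)$. It has the form above, with $\nu=\pi_{\lambda_i}$ and
\[
\omega_i=Q'(u_i)+\sum_\ell\frac{\partial}{\partial u_i}\Xi(t_\ell^0,g_\ell),
\]
where the sum is evaluated at the current inputs. So $\sum_i\omega_i^2=O(\mathcal N)$. Put $M_i=\hat s_i-s_i^0$ and $S_i=h(s_i^1-\hat s_i)$. Then $M_i$ is the difference of two independent draws from $\pi_{\lambda_i}$. By~\eqref{ine:u1}, $\sum_i\E S_i^2=O(h^4\mathcal N)$, and hence $\E|u'-u|^2=O(h^2\mathcal N)$.

Because $\nu_g$ is normalized, $\int\partial_g\Xi(t,g)\,\nu_g(\df t)=0$. The sum in $\omega_i$ would therefore have mean zero if it were evaluated at the initial inputs. It follows that
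\[
\sum_i|\E\omega_i-Q'(u_i)|=O\big(\E\|u'-u\|_1\big)=O(h\mathcal N).
\]
By~\eqref{ine:u2}, $\sum_i|\E S_i-h^2\mu_i|=O(h^3\mathcal N)$.

\emph{The outputs in one sweep.} The update of $x_{\ell,j}$ replaces $t_\ell^{j-1}$ by $t_\ell^j$, and sets $x'_{\ell,j}=x_{\ell,j}+h(t_\ell^j-t_\ell^{j-1})$. Here $\nu=\nu_{g_\ell(u')}$, and the vector of the numbers $\omega_{\ell,j}$ is $x-E^Ts^1$. Its second moment is $O(\mathcal N)$. Since $F=x-E^T\E\hat s$, its mean is within $O(h\sqrt{\mathcal N})$ of $F$ in Euclidean norm, and thus within $O(h\mathcal N)$ in $\ell_1$ norm.

Put $\hat t_\ell^0=t_\ell^0$. For $j\ge1$, generate $\hat t_\ell^j\sim\nu_{g_\ell(u)}$ from the same uniform variable as $t_\ell^j$. Put $M_{\ell,j}=\hat t_\ell^j-\hat t_\ell^{j-1}$, a difference of two independent draws from $\nu_{g_\ell(u)}$. By~\eqref{ine:u1}, \eqref{ine:u3} and induction on $j$,
\[
\sum_\ell\E|t_\ell^j-\hat t_\ell^j|^2=O(h^2\mathcal N).
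\]
In~\eqref{ine:u2}, replacing $w(g_\ell(u'))$ by $w_\ell$ costs $O(h^2\mathcal N)$ in total, by the Cauchy--Schwarz inequality. Hence
\[
\sum_\ell|\E t_\ell^j+hw_\ell F_{\ell,j}|=O(h^2\mathcal N),\qquad0\le j\le q .
\]
The last two displays give the required bounds on $S_{\ell,j}=x'_{\ell,j}-x_{\ell,j}-hM_{\ell,j}$. This proves the lemma for $m=1$.

\emph{Several sweeps.} Let $\zeta^{(n)}$ be the value after $n<m$ sweeps. By induction, $\E|\zeta^{(n)}-\zeta|^2=O(h^2\mathcal N)$. Apply the case $m=1$ to the next sweep, conditionally on the past. In its vector $M$, replace the quantile functions at $\zeta^{(n)}$ by those at $\zeta$. The change has mean zero and, by~\eqref{ine:u3}, second moment $O(h^2\mathcal N)$. So $h$ times the change can be absorbed into $S$. The modified vectors are iid across sweeps, and we let $M$ be their sum. Finally,
\[
\E\|\mu(\zeta^{(n)})-\mu(\zeta)\|_1=O\big(\sqrt{\mathcal N}\,\E|\zeta^{(n)}-\zeta|\big)=O(h\mathcal N),
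\]
which gives the bound on $\E S$.\qed

\end{document}
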